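# Fourth-order suppression of measurement backaction in multi-donor nuclear spin qubits in silicon

Claude

*Autonomous unpublished manuscript*

## Abstract

The nuclear spins of phosphorus donors in silicon are measured by removing and reloading a hyperfine-coupled electron. Existing theory predicts that each such cycle flips a nucleus, or exchanges two nuclei, with a probability that falls as $B^{-2}$ with the magnetic field. Here we show that the resulting readout error can be reduced to order $B^{-4}$, for any number of donors and without additional hardware. We treat the contact hyperfine model with a zero-temperature reservoir. We find that the nuclear flip-flop cancels at leading order between the two tunneling events of a cycle, and we bound the remainder nonperturbatively. The surviving single flips can only raise the nuclear polarization, so suitable sets of resonance lines are insensitive to them. A measured qubit then flips with probability $O(B^{-4})$ per shot, and a whole register is read with error $O(B^{-4}\log B)$. We prove that no choice of lines improves this exponent. For a two-donor dot at 1.4 T, the flip probability of the measured qubit is $1.4\times10^{-12}$, compared with the earlier prediction of $4.5\times10^{-6}$. We also estimate the limits set by temperature, dipolar coupling and hyperfine anisotropy.

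## I. Introduction

Phosphorus (P) nuclei in silicon can store quantum information for many seconds [1,2]. To measure one, the donor electron is inverted by electron spin resonance (ESR) conditionally on the nuclear state, and is then allowed to tunnel to a reservoir [3]. Repeating this cycle averages away detector noise. It also repeatedly interrupts the hyperfine interaction, which occasionally changes the nuclear state. This backaction is also called ionization shock. It affects the multi-donor registers now in operation [4,5], and it limits error-correction schemes built on very accurate nondemolition measurements [6].

Monir *et al.* [7] calculated the backaction in multi-donor dots and identified two channels. Their probabilities per readout are

$$
P_{\rm flip}=\frac{A_j^2}{2\Omega^2},\qquad
P_{\text{flip-flop}}=\frac{A_1^2A_2^2}{2\Omega^2(A_1-A_2)^2}, \tag{1}
$$

where $A_j$ are the hyperfine constants and $\Omega\propto B$ is the difference between the electron and nuclear Larmor frequencies. They concluded that a two-donor (2P) dot with the total hyperfine coupling of a single donor outperforms that donor once $A_1-A_2$ exceeds about 35 MHz. Joecker *et al.* [8] developed golden-rule rate equations for one data spin and found agreement with single-donor experiments. Vaartjes *et al.* [9] demonstrated an adaptive protocol whose error approaches the shock of a single cycle. For contact hyperfine coupling, that limit still scales as $B^{-2}$. Other proposals avoid ionization through adiabatic transfer, at the cost of a cavity or additional dots [10,11].

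In this article we go below the single-cycle limit with one dot, one reservoir and ESR pulses. We first show that a readout cycle never lowers the nuclear polarization. We then show that the flip-flop probability of a complete cycle is smaller than that in Eq. (1) by a factor of order $A^2/\Omega^2$. Finally, we combine these facts into readout protocols with fourth-order error and prove that this order is optimal. All numerical values are evaluations of the formulas derived here.

## II. Method

We consider $N$ spin-$\frac12$ nuclei sharing one electron, with the Hamiltonians of Ref. [7] ($\hbar=1$). The loaded dot is described by

$$
H=\omega_nJ^z+\Omega S^z+\sum_{k=1}^N A_k\,\mathbf S\cdot\mathbf I_k, \tag{2}
$$

where $J^z=S^z+\sum_kI_k^z$ and $\Omega=\omega_e-\omega_n=(\gamma_e-\gamma_n)B$. The empty dot has Hamiltonian $\omega_n\sum_kI_k^z$. We take $\gamma_e/2\pi=27.958$ GHz/T and $\gamma_n/2\pi=-17.217$ MHz/T, and quote couplings as ordinary frequencies. The $A_k$ are positive, and we assume that all $2^N$ ESR lines are resolved.

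Equation (2) is a Gaudin magnet [12], and its conserved quantities are our main tool. We give the electron the index $0$, so that $\mathbf I_0=\mathbf S$. Indices $a,b,c$ run over all spins, and $j,k$ run over nuclei. Let $X_{ab}=2\mathbf I_a\cdot\mathbf I_b+\frac12$ be the operator that swaps two spins, and define

$$
\epsilon_k=\frac{A_k}{2\Omega},\qquad g_{0k}=-g_{k0}=\epsilon_k,\qquad g_{jk}=\frac{\epsilon_j\epsilon_k}{\epsilon_j-\epsilon_k}.
$$

In this notation the two probabilities in Eq. (1) are $2\epsilon_j^2$ and $2g_{12}^2$. The operators

$$
R_a=I_a^z+\sum_{b\ne a}g_{ab}X_{ab} \tag{3}
$$

commute with one another (Supplementary Material I). They sum to $J^z$, and $H=\omega_nJ^z+\Omega R_0$ up to a constant.

Our small parameter is $\eta=\max_a\sum_{b\ne a}|g_{ab}|$, which is proportional to $1/B$. We assume $\eta\le1/30$. For a 2P dot with $A_1+A_2=117$ MHz at 1.4 T, a Stark shift of 1.5 MHz is enough. Orders in $B$ refer to fixed $N$ and $A_k$.

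Every eigenvalue of $R_a$ lies within $\eta$ of $\pm\frac12$, and the signs label the joint eigenstates uniquely. We write these states as $|\pm,m\rangle$. The first label is the sign of $R_0$ and distinguishes the upper and lower electron bands. The configuration $m=(m_1,\dots,m_N)$ lists the remaining signs as $\Uparrow$ or $\Downarrow$, that is $m_k=\pm\frac12$. Its polarization is $M=\sum_km_k$, and

$$
J^z|\pm,m\rangle=(M\pm\tfrac12)|\pm,m\rangle \tag{4}
$$

holds exactly. These eigenstates define the qubits, since they are the states that ESR resolves and that measurement prepares. To first order, the eigenstate belonging to a product state $|n\rangle$ is

$$
|n\rangle+\sum_{a\ {\rm up},\ b\ {\rm down}}g_{ab}X_{ab}|n\rangle+O(\eta^2). \tag{5}
$$

We describe tunneling by the weak-coupling Lindblad equation [13], with the golden-rule rates of Ref. [8]. The tunnel rate $\Gamma$ is spin independent and much smaller than the spacing of the ESR lines. Let $c_\sigma$ remove an electron of spin $\sigma$. For each loaded eigenstate $|\nu\rangle$, the Lindblad operators are

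$$
L^{\rm out}_{\nu\sigma}=\sqrt{\Gamma(1-f_{\nu\sigma})}\;c_\sigma|\nu\rangle\langle\nu|,\qquad
L^{\rm in}_{\nu\sigma}=\sqrt{\Gamma f_{\nu\sigma}}\;|\nu\rangle\langle\nu|c_\sigma^\dagger, \tag{6}
$$

where $f_{\nu\sigma}$ is the Fermi function at the transition energy. The nuclear state $c_\sigma|\nu\rangle$ is a superposition of product states of equal polarization. These are degenerate in the empty dot, so the outgoing electron cannot distinguish them and the superposition survives. Rate equations for populations alone would discard this coherence.

During readout the Fermi level lies between the bands. At zero temperature, electrons leave only from the upper band and enter only the lower band. The loading rate of the empty dot is then the nuclear operator $\Gamma K$, where $K={\rm Tr}_e\,\Pi_-$ and $\Pi_\pm$ project onto the bands. We integrate over the time $t$ spent empty, during which the nuclear Zeeman term contributes only a phase. A complete cycle takes $m$ to $m'$ with probability

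$$
P(m'|m)=\int_0^\infty\!\Gamma\,dt\sum_{\sigma,\sigma'}
\Big|\langle-,m'|\Big(|\sigma'\rangle\langle\sigma|\otimes e^{-\Gamma Kt/2}\Big)|+,m\rangle\Big|^2. \tag{7}
$$

In Supplementary Material I we show that $K=1-2\sum_k\epsilon_k^2I_k^z+O(\eta^3)$. The second term is diagonal in the product basis. For $m'\ne m$, replacing $K$ by $1$ therefore changes the amplitudes only at order $\eta^3$. After this replacement we can expand $|\sigma'\rangle\langle\sigma|$ in Pauli matrices and use the orthogonality of the bands, which turns Eq. (7) into

$$
W(m'|m)=2\sum_{\alpha=x,y,z}|\langle S^\alpha\rangle|^2
=|\langle S^-\rangle|^2+2|\langle S^z\rangle|^2+|\langle S^+\rangle|^2. \tag{8}
$$

Here $\langle O\rangle$ stands for $\langle-,m'|O|+,m\rangle$.

The main text assumes zero temperature, selective ESR pulses and read windows long enough for the cycle to finish. Supplementary Material IV estimates the corrections to this model.

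## III. Results

### A. Direction of single nuclear spin flips

The operator $K$ conserves $\sum_kI_k^z$, while $|\sigma'\rangle\langle\sigma|$ changes $J^z$ by $-1$, $0$ or $1$. By Eq. (4), the change of $J^z$ in a cycle equals $M'-M-1$. We obtain the exact selection rule

$$
P(m'|m)=0\quad\text{unless}\quad M'-M\in\{0,1,2\}. \tag{9}
$$

A readout cycle therefore never lowers the nuclear polarization. The three allowed cases correspond, in order, to the three terms of Eq. (8).

Suppose that $m'$ differs from $m$ by raising nucleus $k$. Equation (5) gives $\langle S^z\rangle=-\epsilon_k+O(\eta^2)$, so

$$
P(\Downarrow_k\to\Uparrow_k)=2\epsilon_k^2+O(\eta^3). \tag{10}
$$

All other transitions with $M'>M$ change at least two nuclei in addition to the electron. Their amplitudes vanish at first order.

The magnitude in Eq. (10) agrees with Ref. [7], but the direction is opposite. That work loads a bare $|\downarrow\rangle$ electron, which places a small weight in an eigenstate above the Fermi level. Energy conservation excludes this component in Eq. (6). Transitions $\Uparrow\to\Downarrow$ do follow from Eq. (6) when lower-band electrons are allowed to leave, as in the resonant tunneling experiment analyzed in Refs. [7,8].

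One-directional flips of a single data spin, and the benefit of choosing which line to drive, were noted in Ref. [8]. With several donors, the selection rule alone does not protect any individual qubit, because a flip-flop lowers one nucleus at fixed $M$.

### B. Cancellation of the nuclear spin flip-flop

Let $|u\rangle$ be an upper-band eigenstate with nucleus $j$ in $\Uparrow$, and let $|l\rangle$ be a lower-band eigenstate with nucleus $j$ in $\Downarrow$. Denote their $R_j$ eigenvalues by $r_u$ and $r_l$. An operator $O$ acting on the electron commutes with every term of $R_j$ except $-\epsilon_jX_{0j}$. Taking the matrix element of $[O,R_j]$ gives the exact identity

$$
(r_u-r_l)\langle l|O|u\rangle=\epsilon_j\langle l|[X_{0j},O]|u\rangle. \tag{11}
$$

The nuclear-nuclear terms $g_{jk}X_{jk}$, which produce the flip-flop in Eq. (1), have dropped out of the commutator.

For a flip-flop we take $|u\rangle=|+,\Uparrow_j\Downarrow_k\rangle$ and $|l\rangle=|-,\Downarrow_j\Uparrow_k\rangle$, with all other labels equal. Only $O=S^-$ contributes. Let $|s\rangle=(|\!\uparrow\Downarrow_j\rangle-|\!\downarrow\Uparrow_j\rangle)/\sqrt2$ be the singlet of the electron and nucleus $j$. Then

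$$
[X_{0j},S^-]=\sqrt2\,\big(|s\rangle\langle\uparrow\Uparrow_j\!|+|\!\downarrow\Downarrow_j\rangle\langle s|\big).
$$

The relevant parts of Eq. (5) are

$$
\begin{aligned}
|u\rangle&=|\!\uparrow\Uparrow_j\Downarrow_k\rangle+g_{jk}|\!\uparrow\Downarrow_j\Uparrow_k\rangle+\epsilon_k|\!\downarrow\Uparrow_j\Uparrow_k\rangle+\dots,\\
|l\rangle&=|\!\downarrow\Downarrow_j\Uparrow_k\rangle-g_{jk}|\!\downarrow\Uparrow_j\Downarrow_k\rangle-\epsilon_k|\!\uparrow\Downarrow_j\Downarrow_k\rangle+\dots
\end{aligned} \tag{12}
$$

The omitted first-order terms change a third nucleus and do not contribute at this order. Each of the two terms of the commutator gives $g_{jk}-\epsilon_k+O(\eta^2)$. Since $r_u-r_l=1+O(\eta)$, we find

$$
\langle l|S^-|u\rangle=2\epsilon_j(g_{jk}-\epsilon_k)+O(\eta^3)=2\epsilon_kg_{jk}+O(\eta^3).
$$

For any number of donors, the flip-flop probability per cycle is therefore

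$$
P(\Uparrow_j\Downarrow_k\to\Downarrow_j\Uparrow_k)
=\frac{A_j^2A_k^4}{4\Omega^4(A_j-A_k)^2}+O(\eta^5). \tag{13}
$$

This is the flip-flop probability of Eq. (1) multiplied by $A_k^2/2\Omega^2$, a factor of about $10^{-6}$.

Equation (12) shows the origin of the cancellation. The admixtures $+g_{jk}$ and $-g_{jk}$ describe a flip-flop on unloading and a flip-flop on reloading, and these two paths interfere destructively. Both the electron-mediated coupling [14] and the hyperfine detuning reverse sign with the electron spin. The two bands consequently share their nuclear eigenvectors to first order, and the empty dot preserves those eigenvectors. Equation (1) applies if the nuclei are in a bare product state each time the electron arrives, which requires them to dephase while the dot is empty (Supplementary Material IV).

The suppression also holds beyond perturbation theory. Let $p_j$ be the total probability that one cycle takes nucleus $j$ from $\Uparrow$ to $\Downarrow$, whatever happens to the other nuclei. In Supplementary Material II we prove from Eqs. (7) and (11) that, for every initial configuration,

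$$
p_j\le\bar p_j\equiv\bigg[5\sum_{k\ne j}\epsilon_k|g_{jk}|+1.1\Big(\sum_k\epsilon_k\Big)^2\bigg]^2\propto B^{-4}. \tag{14}
$$

### C. Readout with fourth-order error

The flips of Eq. (10) remain, but they need not affect the result. By a *test* of a set $U$ of configurations we mean inverting the electron on the ESR lines of $U$ and opening a read window. A configuration in $U$ undergoes one cycle. Any other configuration stays in the lower band and is unchanged.

The detector reports whether a cycle occurred, and errs independently in each test with probability $q<\frac12$. A majority vote over an odd number $r$ of tests fails with probability at most $v_r=[4q(1-q)]^{r/2}$, by the Chernoff bound.

To measure qubit $j$, we test the set of configurations with $m_j=\,\Uparrow$. The state $\Downarrow_j$ triggers no tunneling and never flips. The state $\Uparrow_j$ flips with probability at most $\bar p_j$ per test. The number of shots that the measured qubit survives thus grows as $B^4$, and the error after $r$ shots is at most $r\bar p_j+v_r$. Other nuclei in $\Downarrow$ can still flip according to Eq. (10).

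To measure the whole register, we list the configurations as $m^{(1)},\dots,m^{(2^N)}$ in order of nonincreasing polarization and form the nested sets

$$
U_i=\{m^{(1)},\dots,m^{(i)}\}.
$$

We test $U_1,U_2,\dots$ in turn, $r$ times each. At the first set $U_i$ with a positive majority we stop and report $m^{(i)}$. If the first $2^N-1$ votes are all negative, we report the last configuration. Hann *et al.* [15] used repeated tests of a block of levels to protect bosonic qubits, by leaving unused levels between the logical states. Here every configuration carries data. The role of the unused levels is played by the configurations that have already been excluded.

Suppose that the initial configuration is $m^{(i)}$. Tests of earlier sets do not disturb it. During the tests of $U_i$, a transition that raises $M$ leads to an earlier configuration in the list. By Eq. (9), the register can then never return to the original polarization, so it stays in $U_i$.

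The only escape is a jump from $m^{(i)}$ to a later configuration with the same $M$. Such a jump lowers at least one nucleus. Its probability per test, maximized over $i$, therefore satisfies $p_{\rm esc}\le\sum_j\bar p_j$. A union bound gives the assignment error

$$
\mathcal E\le r\,p_{\rm esc}+(2^N-1)\,v_r. \tag{15}
$$

Choosing $r$ proportional to $\log B$ gives $\mathcal E=O(B^{-4}\log B)$. The protocol needs at most $r(2^N-1)$ read windows, no more than $r$ scans of all the ESR lines. It identifies the initial configuration, although it does not always preserve it.

The exponent cannot be improved when $N\ge2$ and $q>0$. In Supplementary Material III we show that, for large $B$ and any pair $j\ne k$, every adaptive sequence of tests has worst-case error

$$
\mathcal E\ge4q\,g_{jk}^2\min(\epsilon_j^2,\epsilon_k^2)\,[1-O(\eta)]\propto B^{-4}. \tag{16}
$$

This holds even if only qubit $j$ is to be determined.

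Nuclear control pulses evade this bound in principle. By Eq. (9), the configuration $\Uparrow\cdots\Uparrow$ survives a cycle with certainty. One can map any chosen configuration onto it, test $U_1$ and undo the mapping, as in stretched-state readout of atoms [16]. Tunneling then changes no configuration at all. Present nuclear gate errors, about $10^{-4}$ or more [5], would outweigh the gain.

Table I compares our results with Ref. [7] for the 2P dot considered there. Minimizing the sum in Eq. (1) over the Stark shift gives $3.1\times10^{-6}$. Our rigorous bound is a thousand times smaller than this optimum even at a Stark shift of 3 MHz.

**Table I.** Probability per readout that nucleus 1 leaves $\Uparrow$, starting from $\Uparrow\Downarrow$, for $A_1+A_2=117$ MHz and $B=1.4$ T.

| $A_1-A_2$ | Ref. [7], sum in Eq. (1) | Leading order, Eq. (13) | Upper bound, Eq. (14) |
|---|---|---|---|
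| 35 MHz | $4.5\times10^{-6}$ | $1.4\times10^{-12}$ | $3.0\times10^{-11}$ |
| 3 MHz | $4.2\times10^{-4}$ | $4.5\times10^{-10}$ | $3.1\times10^{-9}$ |

For register readout at a Stark shift of 35 MHz, we use the order $\Uparrow\Uparrow,\Uparrow\Downarrow,\Downarrow\Uparrow,\Downarrow\Downarrow$. Only $\Uparrow\Downarrow$ can escape from its set, so $p_{\rm esc}\le\bar p_1$. With $q=0.03$ and $r=25$, Eq. (15) guarantees $\mathcal E<8\times10^{-10}$, and it gives $4\times10^{-11}$ with the leading-order escape probability. In the same model, the single-cycle limit approached by the protocol of Ref. [9] is $2(\epsilon_1^2+\epsilon_2^2)=2.4\times10^{-6}$ for the worst configuration.

## IV. Conclusion

We have shown that contact hyperfine backaction does not impose a $B^{-2}$ limit on the readout of multi-donor nuclear spins. The flip-flop amplitudes of unloading and reloading cancel, so a large Stark shift is unnecessary. The remaining second-order flips only raise the nuclear polarization, and tests of suitable sets of lines are insensitive to them. The resulting error is of fourth order in $1/B$ up to a logarithm, and no sequence of ESR tests achieves a higher order.

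These results hold for the model of Sec. II. In a device, thermal tunneling, dipolar coupling and hyperfine anisotropy will set the floor. We estimate about $2\times10^{-9}$ per shot for a 100 mK reservoir, 10 μs reloading and a well-aligned field. A misaligned field can remove most of the gain. The cancellation can be tested directly: a field gradient that dephases the ionized nuclei should restore the flip-flop probability of Eq. (1).

## References

1. B. E. Kane, Nature **393**, 133 (1998).
2. J. T. Muhonen *et al.*, Nat. Nanotechnol. **9**, 986 (2014).
3. J. J. Pla *et al.*, Nature **496**, 334 (2013).
4. M. T. Mądzik *et al.*, Nature **601**, 348 (2022).
5. H. Edlbauer *et al.*, arXiv:2506.03567.
6. C. Vuillot, D. Ruiz, J. Guillaud and M. Mirrahimi, arXiv:2605.24262.
7. S. Monir *et al.*, "Impact of measurement backaction on nuclear spin qubits in silicon," arXiv:2310.12656.
8. B. Joecker, H. G. Stemp, I. Fernández de Fuentes, M. A. I. Johnson and A. Morello, "Error channels in quantum nondemolition measurements on spin systems," arXiv:2307.14103.
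9. A. Vaartjes *et al.*, "Maximizing the nondemolition nature of a quantum measurement via an adaptive readout protocol," PRX Quantum **7**, 020330 (2026); arXiv:2511.10978.
10. J. Mielke, J. R. Petta and G. Burkard, PRX Quantum **2**, 020347 (2021).
11. W. M. Witzel, M. D. Grace and D. R. Luhman, arXiv:2607.27527.
12. M. Gaudin, J. Phys. (Paris) **37**, 1087 (1976).
13. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
14. W. Yao, R.-B. Liu and L. J. Sham, Phys. Rev. B **74**, 195301 (2006).
15. C. T. Hann *et al.*, Phys. Rev. A **98**, 022305 (2018).
16. J. K. Krondorfer, M. Diez, A. Kruckenhauser and A. W. Hauser, arXiv:2605.09715.
17. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

---

# Supplementary Material

## I. Details of the eigenstates and the loading operator

We first verify Gaudin's commutation relations [12] in our notation. With $x_0=0$ and $x_k=1/\epsilon_k$, all the couplings have the form $g_{ab}=1/(x_b-x_a)$. The part of $[R_a,R_b]$ linear in $g$ is $g_{ab}[X_{ab},I_a^z+I_b^z]=0$. For each third spin $c$, the sum $X_{ab}+X_{bc}+X_{ca}$ commutes with all three swaps. The quadratic part thus reduces to

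$$
\sum_{c\ne a,b}(g_{ab}g_{bc}+g_{bc}g_{ca}+g_{ca}g_{ab})\,[X_{ab},X_{bc}].
$$

Each coefficient vanishes because $1/g_{ab}+1/g_{bc}+1/g_{ca}=0$.

Now scale all $g_{ab}$ by a factor $\lambda\in[0,1]$. The $R_a$ still commute, and their spectra stay away from zero because $\|R_a-I_a^z\|\le\eta$. The projector onto each sign pattern is therefore analytic in $\lambda$. It keeps the rank one and the value of $J^z$ that it has at $\lambda=0$. This establishes the labels and Eq. (4). To obtain the coefficient of a product state $|n'\rangle$ in Eq. (5), apply first-order perturbation theory to $R_a$, for any spin $a$ on which $n'$ and $n$ differ.

For the loading operator we write

$$
K-1=\langle\uparrow\!|\Pi_-|\!\uparrow\rangle-\langle\downarrow\!|\Pi_+|\!\downarrow\rangle. \tag{S1}
$$

Let $F=\sum_k\epsilon_kI_k^-$. First-order perturbation theory in $R_0$ gives $\langle\uparrow\!|\Pi_\pm|\!\downarrow\rangle=\pm F+O(\eta^2)$. Using $\Pi_\pm^2=\Pi_\pm$ in Eq. (S1), we obtain

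$$
K-1=FF^\dagger-F^\dagger F+O(\eta^3)=-2\sum_k\epsilon_k^2I_k^z+O(\eta^3).
$$

We also need a bound without an expansion. Set $\eta_0=\sum_k\epsilon_k\le\eta$ and $P_\uparrow=|\!\uparrow\rangle\langle\uparrow\!|$. Then

$$
P_\uparrow\Pi_-(\tfrac12-R_0)=-P_\uparrow(R_0-S^z)\Pi_-.
$$

The right side has norm at most $\eta_0$, and $\frac12-R_0\ge1-\eta_0$ on the lower band. Hence $\|P_\uparrow\Pi_-\|\le\eta_0/(1-\eta_0)$. The same bound holds for $\|(1-P_\uparrow)\Pi_+\|$. Equation (S1) is a difference of two positive operators whose norms are the squares of these quantities, so

$$
\kappa\equiv\|K-1\|\le\frac{\eta_0^2}{(1-\eta_0)^2}. \tag{S2}
$$

## II. Nonperturbative bound on the flip probability

Here we prove Eq. (14). Let $|u\rangle=|+,m\rangle$ with $m_j=\,\Uparrow$. Let $\Pi$ project onto all lower-band eigenstates with $m_j=\,\Downarrow$, and let $\Sigma=|s\rangle\langle s|$ project the electron and nucleus $j$ onto their singlet.

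We begin by showing that both the initial and the final states have a small singlet component, using an argument of Davis–Kahan type [17]. The term $X_{0j}$ cancels in $Y=R_0+R_j$. We can therefore write $Y=Y_e+Y_o$, with

$$
\begin{aligned}
Y_e&=S^z+I_j^z+\tfrac12\sum_{k\ne j}(\epsilon_k+g_{jk})(X_{0k}+X_{jk}),\\
Y_o&=\tfrac12\sum_{k\ne j}(\epsilon_k-g_{jk})(X_{0k}-X_{jk}).
\end{aligned}
$$

The operator $Y_e$ is symmetric under exchange of spins $0$ and $j$, so it commutes with $\Sigma$. Since $S^z+I_j^z$ annihilates the singlet, $\|Y_e\Sigma\|\le2\eta$. We also have $\|Y_o\|\le\xi$, where $\xi=\sum_{k\ne j}|g_{jk}-\epsilon_k|$.

Let $Q$ be either $|u\rangle\langle u|$ or $\Pi$. In both cases $Q$ commutes with $Y$, and $|Y|\ge1-2\eta$ on its range. It follows that

$$
(1-2\eta)\|\Sigma Q\|\le\|\Sigma YQ\|\le2\eta\|\Sigma Q\|+\xi,
$$

and so

$$
\|\Sigma u\|\le\frac{\xi}{1-4\eta},\qquad\|\Sigma\Pi\|\le\frac{\xi}{1-4\eta}. \tag{S3}
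$$

Next we bound $w=2\sum_\alpha\|\Pi S^\alpha u\|^2$, which is the flip probability for $K=1$. The vectors $|t_\alpha\rangle=(S^\alpha-I_j^\alpha)|s\rangle$ form an orthonormal triplet basis, and

$$
[X_{0j},S^\alpha]=|t_\alpha\rangle\langle s|-|s\rangle\langle t_\alpha|.
$$

We apply Eq. (11) to each eigenstate in the range of $\Pi$, using $r_u-r_l\ge1-2\eta$. This gives

$$
\|\Pi S^\alpha u\|\le\frac{\epsilon_j}{1-2\eta}\Big(\|\Sigma u\|+\|\Sigma\Pi\|\,\big\|\langle t_\alpha|u\rangle\big\|\Big).
$$

Since $\sum_\alpha\|\langle t_\alpha|u\rangle\|^2\le1$, the triangle inequality and Eq. (S3) imply

$$
\sqrt w\le\frac{\sqrt2\,(\sqrt3+1)}{(1-2\eta)(1-4\eta)}\,\epsilon_j\xi\le5\sum_{k\ne j}\epsilon_k|g_{jk}|. \tag{S4}
$$

In the last step we used $\eta\le1/30$ and $\epsilon_j(g_{jk}-\epsilon_k)=\epsilon_kg_{jk}$.

Finally, we restore $K$. Write $e^{-\Gamma Kt/2}=e^{-\Gamma t/2}(1+E_t)$, where $\|E_t\|\le\frac12\kappa\Gamma t\,e^{\kappa\Gamma t/2}$. By Eq. (7), $\sqrt{p_j}$ is the $L^2$ norm of the amplitude over $t$, $\sigma$, $\sigma'$ and the final states. The term without $E_t$ has norm $\sqrt w$. The term with $E_t$ has squared norm at most

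$$
2\int_0^\infty\Gamma\,dt\,e^{-\Gamma t}\|E_t\|^2\le\frac{\kappa^2}{(1-\kappa)^3}.
$$

For $\eta_0\le1/30$, Eq. (S2) gives $\kappa(1-\kappa)^{-3/2}\le1.1\,\eta_0^2$. Hence $\sqrt{p_j}\le\sqrt w+1.1\,\eta_0^2$. Together with Eq. (S4), this proves Eq. (14).

## III. Lower bound on the readout error

Consider any protocol that chooses each set $U$ from the detector record so far, stops with probability one, and outputs an answer. Let $m$ contain $\Uparrow_j\Downarrow_k$. Let $m'$ and $m^+$ be the same configuration with this pair replaced by $\Downarrow_j\Uparrow_k$ and $\Uparrow_j\Uparrow_k$, respectively. Set

$$
p_*=\min\{P(m'|m),\,P(m|m')\}.
$$

We couple two runs of the protocol, started in $m$ and $m'$ and sharing any internal randomness. As long as their records agree, they test the same sets. Call a step *idle* if it leaves the runs in $m$ and $m'$ with equal records. Call it a *merger* if it leaves them in the same configuration with equal records. After any sequence of idle steps, there are three cases.

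1. **Neither configuration is in $U$.** We give both runs the same detector output, and the step is idle.
2. **Exactly one is in $U$.** The two detector outputs can be coupled to agree with probability $2q$. Independently, the cycled run jumps to the configuration of the other with probability at least $p_*$. A merger has probability at least $2qp_*$.
3. **Both are in $U$.** We give both runs the same output. We couple their transitions so that both move to $m^+$ with probability $\min\{P(m^+|m),P(m^+|m')\}$, which is $2\min(\epsilon_j^2,\epsilon_k^2)+O(\eta^3)$. The probability that either run moves is $O(\eta^2)$. The ratio of these probabilities stays above a positive constant as $B\to\infty$, so it exceeds $2qp_*$ for large $B$.

In every case, a step that is not idle is a merger with conditional probability at least $2qp_*$. After a merger we let the runs evolve identically, so they give the same answer. They also give the same answer if they stop after idle steps only.

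The answers thus agree with probability at least $2qp_*$. When they agree, at least one is wrong about qubit $j$. The two error probabilities sum to at least $2qp_*$, so the larger is at least $qp_*$. Inserting Eq. (13) gives Eq. (16).

## IV. Dipole-dipole interaction, temperature and anisotropy

This section gives leading-order estimates, rather than rigorous bounds, for effects outside the model. Numerical values refer to nucleus 1 of a dot with $A_1=76$ MHz and $A_2=41$ MHz at 1.4 T.

**Dynamics of the empty dot.** Suppose that the ionized nuclei $j$ and $k$ have Larmor frequencies differing by $\delta$. The two paths in Eq. (12) then acquire a relative phase $\delta t$. Averaging $g_{jk}^2|e^{i\delta t}-1|^2$ over the exponential distribution of $t$ gives

$$
P_{\text{flip-flop}}\approx2g_{jk}^2\,\frac{\delta^2}{\delta^2+\Gamma^2}. \tag{S5}
$$

The result of Ref. [7] is recovered for $|\delta|\gg\Gamma$. Now add a dipolar flip-flop term $d(I_j^+I_k^-+I_j^-I_k^+)$. For $|\delta|,|d|\ll\Gamma$, the amplitude is $2\epsilon_kg_{jk}+it(g_{jk}\delta-d)$, so

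$$
P_{\text{flip-flop}}\approx4\epsilon_k^2g_{jk}^2+\frac{2(g_{jk}\delta-d)^2}{\Gamma^2}. \tag{S6}
$$

At a separation of 3.5 nm, $|d|/2\pi\le0.23$ Hz. Assuming $|\delta|/2\pi\le100$ Hz and $1/\Gamma=10$ μs, the last term is at most about $9\times10^{-10}$. Neither perturbation affects Eq. (9), since both conserve the polarization.

We have omitted the level shifts induced by the reservoir, as do Refs. [7,8]. They correspond to $\delta\sim\Gamma\eta$ and $d\sim\Gamma\eta^2$. By Eq. (S6), they change the coefficient of $B^{-4}$ but not the exponent.

**Temperature and stray cycles.** With the Fermi level midway between the bands, thermally activated tunneling occurs about $\chi=\Gamma t_w\,e^{-\Omega/2k_BT}$ times in a window of length $t_w$. Each event, together with the return of the charge, flips nucleus $j$ with probability about $\epsilon_j^2$. For $\Gamma t_w=10$, the added probability $\chi\epsilon_1^2$ is $8\times10^{-10}$ at 100 mK and $9\times10^{-8}$ at 200 mK. Unfinished cycles and ESR crosstalk similarly contribute their own probability multiplied by a factor of order $\epsilon_j^2$. These contributions accumulate over all windows, so they matter most for register readout.

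**Cross relaxation.** Relaxation through modulation of the contact hyperfine interaction takes the electron to the lower band at fixed $J^z$. It therefore raises $M$ by one and cannot remove a configuration from any of the nested sets $U_i$.

**Anisotropy.** A term $A_\perp S^zI_j^x$ breaks the conservation of $J^z$; anisotropic couplings are also treated in Ref. [8]. This term tilts the nuclear quantization axis in the two bands by $\beta_\pm\approx A_\perp/(A_j\pm2\omega_n)$. It causes flips in both directions, with probability about $(\beta_+^2+\beta_-^2)/4$ per cycle.

For $A_\perp=10^{-3}A_1$ this probability is $2\times10^{-6}$, comparable to Eq. (1). The coefficient $A_\perp$ vanishes when the field lies along a principal axis of the hyperfine tensor. Alignment to about one degree would reduce it to roughly 1 kHz and the probability to $3\times10^{-10}$. Such an axis always exists for one chosen nucleus, whereas a whole register requires a common axis. Non-axial quadrupole terms, which dominate in the high-spin device of Ref. [9], break the selection rule in a similar way.

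The contributions of the empty-dot dynamics, a 100 mK reservoir and a residual $A_\perp$ of 1 kHz add up to the estimate of $2\times10^{-9}$ per shot quoted in the main text.
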